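\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Weakly multiplicative hyperfunctions]{Weakly multiplicative hyperfunctions and the exact range of the finite rank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mashreghi and Ransford proved that a compactly supported distribution $u$ on $\CC$ satisfying
$\langle u,f\overline g\rangle=\langle u,f\rangle\langle u,\overline g\rangle$
for all holomorphic polynomials $f,g$ is concentrated at one point. We determine exactly how slowly $u$ may decay, and how singular it may be, for this to remain true in $\CC^n$. We also solve the same problem for moment matrices of any finite rank $r$. The answer consists of two Denjoy--Carleman conditions, of opposite senses, and a third condition depending on $r$. For hyperfunctions the conclusion fails: the possible compact supports are precisely the compact sets with at most $r$ components. Finally, we identify the weighted Dirichlet spaces that are de Branges--Rovnyak spaces of finite rank.
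\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The main part of this paper concerns generalized functions whose moments factorize. Our reference for distributions and hyperfunctions is H\"ormander's treatise \cite{Ho}.

Let $u$ be a generalized function on $\CC^n$ having moments of all orders. Its \emph{rank} is the rank of the matrix $(\langle u,z^\alpha\overline z^\beta\rangle)_{\alpha,\beta}$. Following \cite{MR21}, we call $u$ \emph{weakly multiplicative} if, for all multi-indices $\alpha,\beta$,
\[
\langle u,z^\alpha\overline z^\beta\rangle=\langle u,z^\alpha\rangle\langle u,\overline z^\beta\rangle .
\]
Mashreghi and Ransford \cite[Theorem~1.1]{MR21}, extending work of Youssfi \cite{Yo20} on measures, showed that the non-zero weakly multiplicative distributions of compact support on $\CC$ are the distributions $p(\partial)q(\dbar)\delta_a$, with $p,q$ polynomials equal to $1$ at the origin. We shall dispense with both compactness of the support and finiteness of the order.

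Singularity will be measured by a continuous, increasing, concave function $\sigma\not\equiv0$ on $[0,\infty)$ such that $\sigma(0)=0$, $\sigma(t)=o(t)$ at infinity, and $\sigma(e^x)$ is convex. Such a function is subadditive, and $\log t=O(\sigma(t))$. Decay will be measured by a non-decreasing log-convex sequence $M=(M_k)$ with $M_0=1$, or by the associated function
\[
\eta(t):=\sup_{k\ge0}\log(t^k/M_k)\in[0,\infty].
\]
We write $\zeta\cdot z:=\sum\zeta_jz_j$ and $e_\zeta(z):=\exp(\zeta\cdot z-\overline{\zeta\cdot z})$, and normalize the Fourier transform by $\hat u(\zeta):=\langle u,e_\zeta\rangle$. Let $\cU(\sigma,M)$ be the class of generalized functions $u$ on $\CC^n$ whose Fourier transform is a smooth function satisfying, for some $C$ and all partial derivatives $D^\gamma$,
\begin{equation}\label{E:class}
|D^\gamma\hat u(\zeta)|\le C^{|\gamma|+1}M_{|\gamma|}\,e^{C\sigma(|\zeta|)}\quad(\zeta\in\CC^n).
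\end{equation}
Formally $u$ is a Fourier hyperfunction, but all that we need can be read off from $\hat u$. The moments are
$\langle u,z^\alpha\overline z^\beta\rangle=\partial^\alpha(-\dbar)^\beta\hat u(0)$. With $dV$ denoting Lebesgue measure, the convolution of $u$ with $(t/\pi)^ne^{-t|z|^2}$ is
\begin{equation}\label{E:heat}
u_t(z):=\pi^{-2n}\int\hat u(\zeta)e^{-|\zeta|^2/t}e_{-\zeta}(z)\,dV(\zeta),
\end{equation}
and $\supp u$ is the complement of the largest open set on which $u_t\to0$ locally uniformly as $t\to\infty$. This is the usual support for tempered distributions and, by \cite{Ma87}, for compactly supported hyperfunctions. These are the only cases in which we shall have to compute it.

By Cauchy's estimates and Leibniz's rule, $\cU(\sigma,M)$ contains $P(\partial,\dbar)\mu$ whenever $P$ is entire with $\log|P(\xi)|\le C+C\sigma(|\xi|)$ and $\mu$ is a complex measure with $\int e^{\eta(c|z|)}\,d|\mu|<\infty$ for some $c>0$. The smallest class, given by $\sigma(t)=\log(1+t)$ and $M_k\equiv1$, already contains every compactly supported distribution. Consider the conditions
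\begin{gather}
\int_1^\infty\frac{\sigma(t)}{t^2}\,dt<\infty,\tag{A}\label{A}\\
\int_1^\infty\frac{\eta(t)}{t^2}\,dt=\infty.\tag{B}\label{B}
\end{gather}
The second is equivalent to Carleman's condition $\sum M_k^{-1/k}=\infty$.

\begin{theorem}\label{T:mult}
Assume \eqref{A} and \eqref{B}. A non-zero $u\in\cU(\sigma,M)$ is weakly multiplicative precisely when $u=p(\partial)q(\dbar)\delta_a$ for some $a\in\CC^n$ and some entire functions $p,q$ of exponential type zero with $p(0)=q(0)=1$. If either \eqref{A} or \eqref{B} fails, then $\cU(\sigma,M)$ contains a weakly multiplicative element with infinite support.
\end{theorem}

When $\sigma(t)=\log(1+t)$, the class consists of tempered distributions, so $p,q$ are polynomials and we recover the result of \cite{MR21}. In higher rank, decay and singularity interact, and a third condition appears.

\begin{theorem}\label{T:rank}
Let $n,r\ge1$. Every $u\in\cU(\sigma,M)$ of rank at most $r$ has finite support if and only if \eqref{A} and \eqref{B} hold and
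\begin{equation}
\limsup_{t\to\infty}\frac{\eta(t)}{\sigma(t^r)}=\infty.\tag{C}\label{C}
\end{equation}
In that case each such $u$ equals $\sum_{j=1}^rP_j(\partial,\dbar)\delta_{a_j}$, where $a_j\in\CC^n$ and the $P_j$ are entire functions of exponential type zero.
\end{theorem}

For distributions, \eqref{A} is automatic and \eqref{B} implies \eqref{C}. Thus Carleman's condition alone is necessary and sufficient, and decay like $e^{-|z|/\log|z|}$ is enough. For Gevrey ultradistributions of order $s>1$ decaying like $e^{-|z|^b}$, that is, for $\sigma(t)=t^{1/s}$ and $M_k=k!^{1/b}$, the conditions read $b\ge1$ and $r<sb$.

That finite rank forces finite support was proved by Luecking \cite{Lu08} for compactly supported measures on $\CC$, and by Alexandrov and Rozenblum \cite{AR09} for compactly supported distributions on $\CC^n$. Rozenblum \cite{Ro12} treated measures of very rapid decay. The strongest results known to us without compact support are stated on $\CC$. They are due to Borichev and Rozenblum \cite{BR15}, for functions that are $O(e^{-a|z|})$ for every $a$, and to Rozenblum and Shirokov \cite{RS14}, for distributions with Gaussian decay. All of these results concern objects of finite order, and all fall within Theorem~\ref{T:rank}.

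When \eqref{A} fails, finiteness gives way to a topological restriction.

\begin{theorem}\label{T:hyper}
A compact set $K\subset\CC^n$ is the support of a hyperfunction of rank at most $r$ if and only if it has at most $r$ connected components. If \eqref{A} fails, then, whatever $M$ may be, every non-empty connected compact set is the support of a weakly multiplicative hyperfunction in $\cU(\sigma,M)$.
\end{theorem}

The hardest step in Theorem~\ref{T:rank} is to show that $u$ has compact support. It rests on a theorem about Wronskians, proved in \S\ref{S:wronski} and applied in \S\ref{S:fourier}. The proofs of the three theorems are completed in \S\ref{S:hyper}.

The last part of the paper returns to the application made in \cite{MR21}. Let $dA$ be normalized area measure on the unit disk $\DD$. Given a \emph{weight}, that is, a non-negative $\omega\in L^1(\DD)$, let $\cD_\omega$ consist of the holomorphic $f$ on $\DD$ with $\cD_\omega(f):=\int_\DD|f'|^2\omega\,dA<\infty$. We call $\cD_\omega$ a \emph{de Branges--Rovnyak space of rank at most $r$} if it lies in $H^2$ and, for the norm given by $\|f\|^2=\|f\|_{H^2}^2+\cD_\omega(f)$, has reproducing kernel
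\begin{equation}\label{E:kernel}
k_w(z)=\frac{1-\sum_{j=1}^rb_j(z)\overline{b_j(w)}}{1-z\overline w}
\end{equation}
with $b_1,\dots,b_r$ holomorphic on $\DD$. Set
\[
\omega_\zeta(z):=\frac{1-|z|^2}{|z-\zeta|^2}\quad(|\zeta|=1),\qquad
\omega_\zeta(z):=\log\Bigl|\frac{1-\overline\zeta z}{z-\zeta}\Bigr|\quad(|\zeta|<1).
\]

\begin{theorem}\label{T:Dirichlet}
If $\cD_\omega$ is a de Branges--Rovnyak space of rank at most $r$, then $\omega=\sum_{j=1}^rc_j\omega_{\zeta_j}$ almost everywhere, with $c_j\ge0$ and $\zeta_j\in\overline\DD$.
\end{theorem}

The case $r=1$ is in \cite{MR21}. For weights assumed to be superharmonic, and for the converse, see Luo and Rydhe \cite{LR25}. The short proof, in \S\ref{S:Dirichlet}, needs only the case of Theorem~\ref{T:rank} already contained in \cite{AR09}.

\section{Entire functions and their Wronskians}\label{S:wronski}

Linearly independent entire functions $f_1,\dots,f_r$ solve a unique equation
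\begin{equation}\label{E:ode}
f^{(r)}+b_1f^{(r-1)}+\dots+b_rf=0
\end{equation}
with meromorphic coefficients. Here $b_j=W_j/W$, where $W=W_0$ is the Wronskian and the $W_j$ are, up to sign, the $r\times r$ minors of $(f_l^{(i)})_{0\le i\le r,\,1\le l\le r}$. We need the following consequence of a theorem of Mukhin, Tarasov and Varchenko \cite{MTV13}.

\begin{lemma}\label{L:MTV}
Suppose that $f_1,\dots,f_r$ are polynomials, and let $z_1,\dots,z_N$ be the zeros of $W$, repeated according to multiplicity. There are constants $c_X$ with $|c_X|\le|X|!$ such that
\begin{equation}\label{E:MTV}
b_j(\zeta)=\sum_{X\subset\{1,\dots,N\},\ |X|=j}c_X\prod_{i\in X}\frac1{\zeta-z_i}\quad(1\le j\le r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha_X$ be the signed sum of the permutations of $X$, in the group algebra of the symmetric group $S_N$. The theorem in question, in the form given by Purbhoo \cite[Theorem~1.1, Proposition~2.4 and \S4]{Pu23}, provides a non-zero vector $\xi$ in a representation of $S_N$ such that
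\[
b_j(\zeta)\xi=(-1)^j\sum_{|X|=j}\Bigl(\prod_{i\in X}\frac1{\zeta-z_i}\Bigr)\alpha_X\xi .
\]
Make the representation unitary, normalize $\xi$, and take inner products with~$\xi$.
\end{proof}

The idea of applying such formulas to transcendental functions is due to Eremenko and Zhang \cite{EZ26}, who used their extension by Karp and Purbhoo \cite{KP23} to study the order of holomorphic curves with few inflection points. We require a statement about type.

\begin{theorem}\label{T:wronski}
Let $f_1,\dots,f_r$ be linearly independent entire functions, and set $T(t):=\max_j\max_{|\zeta|\le t}\log^+|f_j(\zeta)|$. Suppose that the non-zero zeros $w_i$ of their Wronskian satisfy $\sum1/|w_i|<\infty$, and that
\begin{equation}\label{E:lower}
\liminf_{t\to\infty}T(t)/t^{1+1/r}=0.
\end{equation}
Then $f_1,\dots,f_r$ are of exponential type.
\end{theorem}

\begin{proof}
After a translation and a dilation, $W(0)\ne0$ and $\sum1/|w_i|\le1$. Write $W=e^h\Pi$, where $\Pi(\zeta):=\prod(1-\zeta/w_i)$. Since $|\Pi(\zeta)|\le e^{|\zeta|}$ and $\Pi(0)=1$, the mean of $\log^-|\Pi|$ on $|\zeta|=t$ is at most $t$. By \eqref{E:lower}, the mean of $(\operatorname{Re}h)^+$ is therefore $o(t^2)$ along a sequence $t\to\infty$, so $h$ is affine. Multiplying the $f_j$ by $e^{-h/r}$ and changing basis, we may suppose that $W=\Pi$ and that the Wronskian matrix at $0$ is the identity.

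Put $\tau_k:=1+2^{-k}T(2^{k+5})$, so that $\tau_k\le2\tau_{k+1}$. We must show that $(\tau_k)$ is bounded. Fix $m\ge6$, and define
\[
\epsilon:=2^{-m/r}\tau_m,\qquad\rho_k:=\max_{k\le l\le m}2^{(k-l)/r}\tau_l\quad(0\le k\le m).
\]
Then $\rho_m=\epsilon2^{m/r}$, and
\begin{equation}\label{E:rho}
2^{k-l}\rho_k\le\rho_l\le2^{(l-k)/r}\rho_k\quad(k\le l\le m).
\end{equation}
In what follows, the constants $C$ are independent of $k$ and $m$.

\emph{Step 1: polynomial approximation.}
Let $0\le k\le m$ and $t:=2^k$. We have $|f_j|\le e^{t\rho_k}$ on $|\zeta|\le32t$, so the Taylor polynomial $p_j$ of $f_j$ of degree $d$ satisfies $|f_j-p_j|\le2^{-d}e^{t\rho_k}$ on $|\zeta|\le16t$. Let $\widetilde W=\widetilde W_0,\dots,\widetilde W_r$ be the minors formed from the $p_j$. Take $d:=\lceil C_0t\rho_k\rceil$, with $C_0$ large and depending only on $r$. By Cauchy's estimates, on $|\zeta|\le8t$ we then have $|f_j-p_j|\le1$ and
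\begin{equation}\label{E:approx}
|W_j|\le Ce^{rt\rho_k},\qquad|W_j-\widetilde W_j|\le e^{-(r+8)t\rho_k}\quad(0\le j\le r).
\end{equation}
Moreover $W_j-\widetilde W_j$ vanishes at least to second order at $0$. In particular $\widetilde W(0)=1$, and $b_{jk}:=\widetilde W_j/\widetilde W$ satisfies $b_{jk}(0)=b_j(0)$.

Let $z_i$ be the zeros of $\widetilde W$. For $|\zeta|=s\le8t$, Schwarz's lemma gives $|W-\widetilde W|\le(s/8t)^2e^{-8t}$, whence
\[
|\widetilde W(\zeta)\widetilde W(-\zeta)|\le\prod_i(1+s^2/|w_i|^2)+3(s/8t)^2.
\]
By Jensen's formula,
\[
2\sum_i\log^+(s/|z_i|)\le\sum_i\log(1+s^2/|w_i|^2)+3(s/8t)^2.
\]
Integrate against $ds/s^2$ over $(0,8t)$. As $\int_0^\infty\log(1+s^2/a^2)s^{-2}\,ds=\pi/a$, we obtain $\sum_{|z_i|\le4t}1/|z_i|\le C$. Set
\[
\kappa_k(\zeta):=1+\sum_{|z_i|\le4t}\frac1{|\zeta-z_i|}.
\]
For $0<|z|\le4t$, the integral of $|\zeta|^{-1}|\zeta-z|^{-1}$ over $|\zeta|<2t$ is at most $C\log(8t/|z|)\le Ct/|z|$. Consequently
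\begin{equation}\label{E:kappa}
\kappa_k(0)\le C,\qquad\int_{|\zeta|<2t}\frac{\kappa_k(\zeta)}{|\zeta|}\,dV(\zeta)\le Ct.
\end{equation}

Apply Lemma~\ref{L:MTV} to $b_{jk}$, and let $h_{jk}$ be the sum of those terms in \eqref{E:MTV} that involve only zeros with $|z_i|>4t$. There are at most $rd$ such zeros, so the sum of $|\zeta-z_i|^{-1}$ over them is at most $C\rho_k$ when $|\zeta|\le2t$. Thus $h_{jk}$ is holomorphic on $|\zeta|\le2t$, and there
\begin{equation}\label{E:h}
|h_{jk}|\le C\rho_k^j,\qquad|b_{jk}-h_{jk}|\le C\rho_k^{j-1}\kappa_k^j.
\end{equation}
In particular $|h_{jk}(0)|\le C\rho_k^{j-1}$.

\emph{Step 2: comparison of scales.}
Let $k<m$, let $D$ be the disk $|\zeta|<2t$, and let $Z:=\{\zeta\in D:|W(\zeta)|<e^{-t\rho_k}\}$. The mean of $\log^-|W|$ over $D$ is at most $2t$, so $V(Z)\le2V(D)/\rho_k$. On $D\setminus Z$, \eqref{E:approx} gives $|b_j-b_{jk}|\le C$. Likewise $|b_j-b_{j,k+1}|\le C$ there, because $2t\rho_{k+1}\ge t\rho_k$. By \eqref{E:rho} and \eqref{E:h}, the function $g_{jk}:=h_{jk}-h_{j,k+1}$ therefore satisfies
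\[
|g_{jk}|^{1/j}\le C\rho_k^{1-1/j}(\kappa_k+\kappa_{k+1})\ \text{ on }D\setminus Z,\qquad
|g_{jk}|^{1/j}\le C\rho_k\ \text{ on }Z.
\]
In view of \eqref{E:kappa}, the mean over $D$ of the subharmonic function $|g_{jk}|^{1/j}$ is at most $C\rho_k^{1-1/j}$. Hence $|g_{jk}|\le C\rho_k^{j-1}$ on $|\zeta|\le2^k$.

For any $k\le m$ we have $h_{jk}=\sum_{l=k}^{m-1}g_{jl}+h_{jm}$. Subtract the values at $0$ and apply Schwarz's lemma to each term on the right. For $|\zeta|\le2^k$, this gives
\[
|h_{jk}(\zeta)|\le C\rho_k^{j-1}+C\sum_{l=k}^{m-1}2^{k-l}\rho_l^{j-1}+C2^{k-m}\rho_m^j
\le C\rho_k^{j-1}+C(\epsilon2^{k/r})^j,
\]
where we used \eqref{E:rho} and $j\le r$. Together with \eqref{E:h}, this shows that
\begin{equation}\label{E:b}
|b_{jk}|\le C(A_k\kappa_k)^j\ \text{ on }|\zeta|\le2^k,\quad\text{where }A_k:=\rho_k^{1-1/r}+\epsilon2^{k/r}.
\end{equation}

\emph{Step 3: integration of the equation.}
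Let $p$ be one of the $p_j$, and let $\zeta=s\theta$ $(0\le s\le t,\ |\theta|=1)$ be a radius avoiding the $z_i$. Put
\[
y(s):=\Bigl(p^{(l)}(s\theta)\big/(A_k\kappa_k(s\theta))^l\Bigr)_{0\le l<r}.
\]
Since $|d\kappa_k/ds|\le\kappa_k^2$ and $A_k\ge1$, the differential equation for $p$ and \eqref{E:b} yield $\|y'\|_\infty\le CA_k\kappa_k\|y\|_\infty$. Also $\|y(0)\|_\infty\le1$. By Gronwall's inequality,
\[
\log^+|p(t\theta)|\le CA_k\int_0^t\kappa_k(s\theta)\,ds.
\]
By \eqref{E:kappa}, the mean of the right-hand side over $\theta$ is at most $CA_kt$. Subharmonicity now gives $T(t/2)\le CA_kt$, so
\begin{equation}\label{E:rec}
\tau_{k-6}\le C(\rho_k^{1-1/r}+\epsilon2^{k/r})\quad(6\le k\le m).
\end{equation}

\emph{Step 4: conclusion.}
Given $k\le m$, let $l$ attain the maximum defining $\rho_k$. Then $\rho_l=\tau_l$. If $l\le m-6$, then \eqref{E:rec} and \eqref{E:rho} give $\tau_l\le C(\tau_l^{1-1/r}+\epsilon2^{l/r})$, and hence $\tau_l\le C(1+\epsilon2^{l/r})$. If $l>m-6$, the last inequality follows from $\tau_l\le2^6\tau_m$. In both cases
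\[
\tau_k\le2^{(k-l)/r}\tau_l\le C(1+\epsilon2^{k/r}).
\]
By \eqref{E:lower} we can let $m\to\infty$ in such a way that $\epsilon\to0$. Thus $\tau_k\le C$ for all $k$.
\end{proof}

\section{Fourier transforms of finite rank}\label{S:fourier}

In this section, $\Phi$ is a smooth function on $\CC$ satisfying the estimates \eqref{E:class}. The use of the Fourier transform and of a determinant of its derivatives is in the spirit of \cite{BR15}.

Recall the Denjoy--Carleman theorem (\cite[Theorem~1.3.8]{Ho}, \cite[Chapter~19]{Ru87}). If \eqref{B} holds, then a function $\chi$ on an interval with $|\chi^{(k)}|\le C^{k+1}M_k$ for all $k$ cannot vanish to infinite order at a point unless $\chi\equiv0$. If \eqref{B} fails, there is a non-zero such $\chi$ on $\RR$ with compact support.

\begin{lemma}\label{L:split}
Assume \eqref{B}. If the matrix $(\partial^i\dbar^l\Phi(0))_{i,l\ge0}$ has rank $r<\infty$, then $\Phi=\sum_{j=1}^rf_j\overline{g_j}$, where $(f_j)$ and $(g_j)$ are two linearly independent families of entire functions.
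\end{lemma}

\begin{proof}
Let $Y(\zeta):=(\partial^i\dbar^l\Phi(\zeta))_{i,l\ge0}$. Each derivative of a $q\times q$ minor of $Y$ is a linear combination of $q\times q$ minors. So, if all these minors vanish at some point, they vanish there to infinite order. Since $M_iM_l\le M_{i+l}$, the derivatives of order $k$ of a given minor are locally bounded by $C^{k+1}M_{k+N}$, with $N$ fixed. Applying the Denjoy--Carleman theorem to its $N$-fold primitives along lines through the point, we see that the minor vanishes identically. Therefore $Y$ has rank $r$ everywhere. If $r=0$, we are done.

Near a given point, choose a non-vanishing $r\times r$ minor, with row set $I$. There are smooth functions $c_{ki}$ such that
\[
\partial^k\dbar^l\Phi=\sum_{i\in I}c_{ki}\,\partial^i\dbar^l\Phi\quad(k,l\ge0).
\]
Apply $\dbar$ and subtract the same identity for $l+1$. As the rows in $I$ are independent, we get $\dbar c_{ki}=0$. Thus $v:=(\partial^i\Phi)_{i\in I}$ satisfies $\partial v=Av$ for a holomorphic matrix $A$. If $F$ is an invertible holomorphic solution of $F'=AF$, then $F^{-1}v$ is antiholomorphic. Since $\Phi=\sum c_{0i}v_i$, we have locally $\Phi=\sum_1^rf_j\overline{g_j}$ with $f_j,g_j$ holomorphic. Both families are independent, because $Y$ has rank $r$.

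By polarization, $\Phi$ locally determines $\sum f_j(\zeta)\overline{g_j(\xi)}$, and hence the spans of the $f_j$ and of the $g_j$. These functions therefore continue analytically along every path. They are entire by the monodromy theorem, and the formula for $\Phi$ persists by real-analyticity.
\end{proof}

\begin{lemma}\label{L:type}
If \eqref{A} and \eqref{C} also hold, then the functions $f_j,g_j$ in Lemma~\ref{L:split} are of exponential type.
\end{lemma}

\begin{proof}
Since we may replace $\Phi$ by $\overline\Phi$, it suffices to treat the $f_j$. Let $H$ be the product of the Wronskians of $(f_j)$ and $(g_j)$. Then
\[
|H(\zeta)|=\bigl|\det(\partial^i\dbar^l\Phi(\zeta))_{0\le i,l<r}\bigr|\le Ce^{C\sigma(|\zeta|)}.
\]
After a translation, $H(0)\ne0$. By Jensen's formula and \eqref{A}, the zeros $w_i$ of $H$ satisfy $\sum1/|w_i|<\infty$. In view of Theorem~\ref{T:wronski}, it remains to prove \eqref{E:lower}.

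Let $t$ be large. There are at most $C\sigma(t)$ zeros with $|w_i|\le4t$. The quotient $Q:=H/\prod_{|w_i|\le4t}(1-\zeta/w_i)$ is bounded by $e^{C\sigma(t)}$ on $|\zeta|=8t$, so Harnack's inequality gives $|Q|\ge e^{-C\sigma(t)}$ on $|\zeta|\le2t$. Further, $|1-\zeta/w_i|$ is at least $|\sin(\theta-\arg w_i)|$ on the ray $\arg\zeta=\theta$, and at least $\bigl|R-|w_i|\bigr|/4t$ on the circle $|\zeta|=R$. The logarithms of these bounds have means at least $-C$ over $\theta\in[0,2\pi]$ and $R\in[t,2t]$. Hence $|H|\ge e^{-C\sigma(t)}$ on a set $\Gamma$ consisting of one such circle and one of its radii.

At each point of $\Gamma$ there are unique numbers $B_{ki}$ such that
\[
f_j^{(k)}=\sum_{i<r}B_{ki}f_j^{(i)}\quad(1\le j\le r,\ k\ge0).
\]
They satisfy $\partial^k\dbar^l\Phi=\sum_{i<r}B_{ki}\partial^i\dbar^l\Phi$ for $0\le l<r$. So, by Cramer's rule,
\begin{equation}\label{E:cramer}
\sum_{i<r}|B_{ki}|\le C_1^kM_{k+r}e^{C_1\sigma(t)}\quad\text{on }\Gamma,
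\end{equation}
where $C_1\ge1$ is independent of $k$ and $t$.

Fix $L\ge1$ and write $t=Ls^r$, so that $\sigma(t)\le L\sigma(s^r)$. By \eqref{C}, there are arbitrarily large $s$ with $\eta(s)>2r\log s+C_1\sigma(t)$. For such an $s$, the definition of $\eta$ provides an integer $k\ge r$ with
\[
M_{k+r}e^{C_1\sigma(t)}\le s^{k-r}.
\]
By \eqref{E:cramer}, the vector $y:=(f_j^{(i)}/(C_1s)^i)_{0\le i<k}$ then satisfies
\[
\|y'\|_\infty\le\max(C_1s,C_1^r)\|y\|_\infty\quad\text{on }\Gamma.
\]
By log-convexity, $M_i\le s^i$ for all $i\le k+r$, so \eqref{E:cramer} also gives $\|y(0)\|_\infty\le Cs^re^{C_1\sigma(t)}$. Gronwall's inequality along $\Gamma$ and the maximum principle now yield
\[
T(t)\le Cst=CL^{-1/r}t^{1+1/r},
\]
with $C$ independent of $L$. As $L$ is arbitrary, \eqref{E:lower} follows.
\end{proof}

\section{Weakly multiplicative hyperfunctions}\label{S:hyper}

A compactly supported hyperfunction on $\RR^d$ is a linear functional on the entire functions on $\CC^d$ that is \emph{carried} by some compact $K\subset\RR^d$. This means that it is continuous for the sup-norm on every complex neighborhood of $K$. We identify $\CC^n$ with $\RR^{2n}$, and use the following facts from \cite[\S9.1]{Ho}.

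Such a functional extends to the functions real-analytic near $K$, and it is determined by its values on polynomials. It has a smallest real carrier, its support. If it is carried by $K_1\cup K_2$, then it is a sum of functionals carried by $K_1$ and by $K_2$. It is carried by $\{a\}$ exactly when it equals $P(\partial,\dbar)\delta_a$ with $P$ entire of exponential type zero. Tensor products, multiplication by real-analytic functions and direct images under real-analytic maps act on carriers in the obvious way.

We also use the Paley--Wiener theorem (\cite[Theorem~15.1.5]{Ho}, combined with the Phragm\'en--Lindel\"of principle). It says that the Fourier transforms of these functionals are the entire functions $\Phi$ of exponential type on $\CC^d$ with $\log^+|\Phi(x)|=o(|x|)$ on $\RR^d$.

The first lemma adapts the symmetrization argument of \cite{Lu08} and \cite{MR21}.

\begin{lemma}\label{L:diag}
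Let $u$ be a compactly supported hyperfunction on $\CC^n$ of rank at most $r$, and let $v:=u^{\otimes(r+1)}$. If $a_0,\dots,a_r\in\CC^n$ are distinct, then $a:=(a_0,\dots,a_r)\notin\supp v$.
\end{lemma}

\begin{proof}
Choose complex-linear coordinates $\ell_1,\dots,\ell_n$ on $\CC^n$ such that the numbers $\ell_1(a_i)$ are distinct. For $z=(z_0,\dots,z_r)\in(\CC^n)^{r+1}$, put
\[
\Delta(z):=\prod_{i<j}\ell_1(z_i-z_j),\qquad
S(z):=\Bigl(\sum_{i=0}^r\ell_1(z_i)^k\ell_m(z_i)\Bigr)_{0\le k\le r,\ 1\le m\le n}.
\]
For holomorphic polynomials $p_0,\dots,p_r$ and $q_0,\dots,q_r$, the rank condition gives
\[
\Bigl\langle v,\ \det(p_j(z_i))\prod_i\overline{q_i(z_i)}\Bigr\rangle=\det(\langle u,p_j\overline{q_i}\rangle)=0.
\]
The determinants $\det(p_j(z_i))$ span the antisymmetric polynomials. So $v$ annihilates $|\Delta|^2(P\circ S)\overline{(Q\circ S)}$ for all holomorphic polynomials $P,Q$. In other words, $S_*(|\Delta|^2v)=0$.

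If $\Delta(z)\ne0$, then $S^{-1}(S(z))$ consists of the permutations of $z$. Indeed, the entries with $m=1$ determine the $\ell_1(z_i)$ up to order, and the other coordinates then solve Vandermonde systems. Let $B$ be an open ball about $a$, so small that $\Delta\ne0$ on $\overline B$ and the images $\pi\overline B$ under permutations $\pi$ are disjoint. Then $S$ is injective, hence biholomorphic, near $\overline B$.

Write $v=v'+v''$, with $v'$ carried by $\overline B$ and $B\cap\supp v''=\emptyset$. The hyperfunction $w:=v-\sum_\pi\pi_*v'$ is symmetric and its support misses $B$. Its support therefore misses $\bigcup_\pi\pi B=S^{-1}(S(B))$. It follows that the support of
\[
(r+1)!\,S_*(|\Delta|^2v')=-S_*(|\Delta|^2w)
\]
misses $S(B)$. Applying the local inverse of $S$ and dividing by $|\Delta|^2$, we find that $\supp v'$ misses $B$. Hence so does $\supp v$.
\end{proof}

\begin{lemma}\label{L:finite}
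Assume \eqref{A}. If $u\in\cU(\sigma,M)$ is a compactly supported hyperfunction of rank at most $r$, then $\supp u$ has at most $r$ points.
\end{lemma}

\begin{proof}
Call a Schwartz function $\psi$ \emph{admissible} if
\[
\|\psi\|_A:=\int|\hat\psi(\zeta)|e^{A\sigma(|\zeta|)}\,dV(\zeta)<\infty\quad\text{for all }A>0.
\]
These norms are submultiplicative, since $\sigma$ is subadditive. By \eqref{A}, there are admissible functions supported in any given ball and equal to $1$ near its center \cite[\S1.3]{Bj66}. For admissible $\psi$, set
\[
\Lambda(\psi):=\pi^{-2n}\int\hat u(\zeta)\hat\psi(-\zeta)\,dV(\zeta)=\lim_{t\to\infty}\int u_t\psi\,dV.
\]

Suppose that $a_0,\dots,a_r$ are distinct points of $\supp u$. By Lemma~\ref{L:diag}, $\prod_iu_t(z_i)\to0$ uniformly on a product of balls $B_i$ centered at the $a_i$. Hence $\prod_i\Lambda(\psi_i)=0$ for all admissible $\psi_i$ supported in $B_i$. So, for some $i$, the functional $\Lambda$ annihilates every admissible function supported in $B_i$.

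Choose such a function $\chi$ equal to $1$ near $a_i$. Then $u_t(z)=\Lambda(\psi)$, where
\[
\psi(w):=(1-\chi(w))(t/\pi)^ne^{-t|w-z|^2}.
\]
Uniformly for $z$ near $a_i$, we have $\sup|\hat\psi|\le Ce^{-ct}$ for some $c>0$. Also, for each $A$,
\[
\|\psi\|_A\le C_A\int e^{A\sigma(|\zeta|)-|\zeta|^2/t}\,dV(\zeta)=e^{o(t)}.
\]
Fix $A'$ such that $e^{-A'\sigma(|\zeta|)}$ is integrable. By the Cauchy--Schwarz inequality,
$\|\psi\|_A^2\le C\sup|\hat\psi|\cdot\|\psi\|_{2A+A'}\to0$.
Thus $u_t\to0$ uniformly near $a_i$, contradicting $a_i\in\supp u$.
\end{proof}

The construction in the next proof uses a classical device from the theory of entire functions, namely a canonical product whose Lindel\"of sums are bounded but need not converge.

\begin{proof}[Proof of Theorem~\ref{T:hyper}]
Let $u$ be a compactly supported hyperfunction of rank at most $r$, and suppose that $\supp u$ has more than $r$ components. Then $\supp u$ is a disjoint union of non-empty compact sets $K_0,\dots,K_r$, and $u=\sum u^i$ with $u^i\ne0$ carried by $K_i$. In the resulting expansion of $u^{\otimes(r+1)}$, the terms have pairwise disjoint carriers. By Lemma~\ref{L:diag}, the term $u^0\otimes\dots\otimes u^r$ must vanish, which is absurd.

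It remains to prove the second assertion. The `if' part of the first then follows by taking $\sigma(t)=\int_0^tds/\log(e+s)$ and summing over the components.

Suppose that \eqref{A} fails, and let $K\ne\emptyset$ be compact and connected. Our assumptions on $\sigma$ imply that $\nu(t):=t\sigma'(t)$ is continuous and non-decreasing, that $\nu\le\sigma$, and that $\int_1^\infty\nu(t)t^{-2}\,dt=\infty$. For $k\ge1$, let $\lambda_k$ be the least solution of $\nu(t)=k$. The counting function of $(\lambda_k)$ is $\lfloor\nu\rfloor$, and $\sigma(t)/t$ is non-increasing, so
\begin{equation}\label{E:lambda}
\sum_k\frac1{\lambda_k}=\infty,\qquad
\sum_{\lambda_k\le t}\log\frac t{\lambda_k}\le\sigma(t),\qquad
\sum_{\lambda_k>t}\frac1{\lambda_k^2}\le\frac{2\sigma(t)}{t^2}.
\end{equation}

Fix $a_0\in K$. For each $j\ge1$, the open $1/j$-neighborhood of $K$ is connected, so it contains a non-constant polygonal loop based at $a_0$ and passing within $1/j$ of every point of $K$. Traverse these loops successively at unit speed, and let $a_k$ be the position at time $\sum_{l\le k}1/\lambda_l$. The sequence $(a_k)$ is bounded, its cluster set is $K$, and $v_k:=a_k-a_{k-1}$ satisfies $|v_k|\le1/\lambda_k$. Define
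\[
F(\zeta):=e^{a_0\cdot\zeta}\prod_{k\ge1}(1-v_k\cdot\zeta)e^{v_k\cdot\zeta},\qquad
\hat u(\zeta):=F(\zeta)\overline{F(-\zeta)}.
\]
Since $F$ is entire and $F(0)=1$, the moments of $u$ factorize as required.

Put $a(t):=a_{\lfloor\nu(t)\rfloor}$. From \eqref{E:lambda} and the inequality $|(1-w)e^w|\le e^{|w|^2/2}$, we obtain
\begin{align*}
\log|F(\zeta)e^{-a(t)\cdot\zeta}|
&\le\sum_{\lambda_k\le t}\log\Bigl(\frac t{\lambda_k}\Bigl(1+\frac{|\zeta|}t\Bigr)\Bigr)+\sum_{\lambda_k>t}\frac{|\zeta|^2}{2\lambda_k^2}\\
&\le\sigma(t)(1+|\zeta|/t)^2.
\end{align*}
Identify $\zeta$ with $x\in\RR^{2n}$, so that $e_\zeta(z)=e^{2ix\cdot Jz}$ for a real-linear isometry $J:\CC^n\to\RR^{2n}$. Then $\hat u(x)=e^{2ix\cdot Ja(t)}\Psi_t(x)$, where $\Psi_t$ is entire on $\CC^{2n}$ and
\begin{equation}\label{E:Psi}
\log|\Psi_t(x+iy)|\le C\sigma(t)\bigl(1+(|x|^2+|y|^2)/t^2\bigr).
\end{equation}
Taking $t=1+|x|+|y|$ gives $|\hat u(x+iy)|\le Ce^{C|y|+C\sigma(|x|)}$. So $u$ is a compactly supported hyperfunction. Cauchy's estimates on polydisks of radius $|\gamma|$ give \eqref{E:class} with $M_k\equiv1$, and hence with any $M$.

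Finally we locate the support. In \eqref{E:heat}, put $b:=J(z-a(t))$ and shift the contour from $x$ to $x-itb$. For large $t$ this is justified by \eqref{E:Psi}, because $\sigma(t)=o(t)$, and it yields
\begin{align*}
|u_t(z)|&\le\pi^{-2n}e^{-t|b|^2}\int|\Psi_t(x-itb)|e^{-|x|^2/t}\,dx\\
&\le Ct^n\exp\bigl(C\sigma(t)-\tfrac12t|z-a(t)|^2\bigr).
\end{align*}
Hence $\supp u\subset K$. Suppose that some $a\in K$ lies outside $\supp u$. Then $u_t\to0$ uniformly on a ball about $a$. Along a sequence $t\to\infty$ with $a(t)\to a$, the integral of $|u_t|$ outside this ball also tends to $0$, by the last estimate. This contradicts $\int u_t\,dV=\hat u(0)=1$. So $\supp u=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rank}]
Assume \eqref{A}, \eqref{B} and \eqref{C}, and let $u\in\cU(\sigma,M)$ have rank at most $r$. For $\theta\in\CC^n$, the function $\Phi(\lambda):=\hat u(\lambda\theta)$ on $\CC$ satisfies \eqref{E:class}, and the matrix
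\[
\partial^i\dbar^l\Phi(0)=(-1)^l\bigl\langle u,(\theta\cdot z)^i\,\overline{(\theta\cdot z)}^{\,l}\bigr\rangle
\]
has rank at most $r$. Condition \eqref{C} persists when $r$ is decreased. By Lemmas~\ref{L:split} and~\ref{L:type}, the restriction of $\Phi$ to $\RR$ therefore extends to an entire function of exponential type. Thus, if $Q_k/k!$ is the homogeneous term of degree $k$ in the Taylor series of $\hat u$ on $\RR^{2n}$, then
\[
\hat u(\theta)=\sum_kQ_k(\theta)/k!,\qquad\sup_{k\ge1}|Q_k(\theta)|^{1/k}<\infty\quad(\theta\in\RR^{2n}).
\]
By Baire's theorem, the supremum is bounded on some cube. Bernstein's inequality for the growth of a polynomial off an interval, applied in each variable, shows that it is bounded on the unit ball of $\CC^{2n}$. So $\hat u$ extends to an entire function of exponential type on $\CC^{2n}$, and $u$ is a compactly supported hyperfunction. By Lemma~\ref{L:finite} its support has at most $r$ points, and it therefore has the stated form.

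We turn to necessity. If \eqref{A} fails, Theorem~\ref{T:hyper} supplies a weakly multiplicative counterexample.

If \eqref{B} fails, choose a non-zero $\chi$ with compact support in $(0,\infty)$ and with $|\chi^{(k)}|\le C^{k+1}M_k$. Let $\hat u(x):=1+\chi(x_1)\cdots\chi(x_{2n})$. Then $u\in\cU(\sigma,M)$, and $u$ has the same moments as $\delta_0$, so it is weakly multiplicative. But $u-\delta_0$ is a non-zero real-analytic function, so $\supp u=\CC^n$.

Lastly, suppose that \eqref{C} fails. Then
\begin{equation}\label{E:notC}
s^k\le M_ke^{C\sigma(s^r)}\quad(s\ge1,\ k\ge0).
\end{equation}
We may take $n=1$, since an example can be tensored with $\delta_0$. Consider the unimodular function
\[
u(z):=\exp\Bigl(\frac{\overline z^{\,r+1}-z^{r+1}}{r+1}\Bigr),
\]
whose support is $\CC$. It satisfies $\partial u=-z^ru$ and $\dbar u=\overline z^ru$. In particular,
$\psi u=\partial(z^{-r}\psi)u-\partial(z^{-r}\psi u)$
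for smooth $\psi$ vanishing near $0$. Iterating this identity shows that each $z^j\overline z^lu$ is a finite sum of derivatives of integrable functions. So $\Phi:=\hat u$ is smooth, and each of its derivatives has polynomial growth.

The equations for $u$ become $\partial^r\Phi=\zeta\Phi$ and $(-\dbar)^r\Phi=\overline\zeta\Phi$. The first gives
\[
\partial^{j+r}\dbar^l\Phi=\zeta\,\partial^j\dbar^l\Phi+j\,\partial^{j-1}\dbar^l\Phi,
\]
and the second gives a similar recurrence in $l$. Setting $\zeta=0$, we see that every row of the moment matrix is a multiple of one of the first $r$, so $u$ has rank at most $r$. Now fix $k$ and put $s:=(1+|\zeta|+k)^{1/r}$. Induction with the two recurrences gives, for $j+l\le k$,
\[
|\partial^j\dbar^l\Phi(\zeta)|\le s^{j+l}\max_{j',l'<r}|\partial^{j'}\dbar^{l'}\Phi(\zeta)|\le Cs^k(1+|\zeta|)^C.
\]
By \eqref{E:notC} and the subadditivity of $\sigma$, this is at most $C^{k+1}M_ke^{C\sigma(|\zeta|)}$. Thus $u\in\cU(\sigma,M)$, and \eqref{C} is necessary.
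\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mult}]
The counterexamples were given in the preceding proof. Assume \eqref{A} and \eqref{B}. Together they imply \eqref{C} for $r=1$. A weakly multiplicative $u$ has rank at most $1$, so by Theorem~\ref{T:rank} it equals $P(\partial,\dbar)\delta_a$, with $P$ of exponential type zero. For any $u$ of this form, the exponential generating function of the moments is
\[
\langle u,e^{\zeta\cdot z+\xi\cdot\overline z}\rangle=P(-\zeta,-\xi)e^{\zeta\cdot a+\xi\cdot\overline a}.
\]
Weak multiplicativity is therefore equivalent to $P(\zeta,\xi)=P(\zeta,0)P(0,\xi)$. When $P\not\equiv0$, this holds exactly when $P(\zeta,\xi)=p(\zeta)q(\xi)$ with $p(0)=q(0)=1$.
\end{proof}

\begin{remarks}
(i) The proof in \cite{MR21} relies on the formula $\supp(u\otimes u)=\supp u\times\supp u$. This is the step that breaks down for hyperfunctions. In the examples of Theorem~\ref{T:hyper}, $\supp u$ may be a ball, whereas $\supp(u\otimes u)$ lies in the diagonal by Lemma~\ref{L:diag}.

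(ii) Condition \eqref{E:lower} cannot be weakened to $T(t)=O(t^{1+1/r})$. This is shown by the solutions of $f^{(r)}=\zeta f$, whose Wronskian has no zeros.
\end{remarks}

\section{Weighted Dirichlet spaces of finite rank}\label{S:Dirichlet}

We begin with a standard property of the kernels \eqref{E:kernel}, whose proof is included for completeness.

\begin{lemma}\label{L:defect}
Let $H$ be a Hilbert space of functions on $\DD$ that contains the polynomials and has reproducing kernel \eqref{E:kernel}. Then the form $\langle zf,zg\rangle_H-\langle f,g\rangle_H$ on the polynomials has rank at most $r$.
\end{lemma}

\begin{proof}
By \eqref{E:kernel}, the map $(\overline wk_w,1)\mapsto(k_w,\overline{b_1(w)},\dots,\overline{b_r(w)})$ preserves inner products, so it extends to an isometry $U:H\oplus\CC\to H\oplus\CC^r$. We have $U^*(f,\xi)=(g,c)$ exactly when $zg+c=f+\sum\xi_jb_j$. Hence $\dim\ker U^*\le r$, and $U^*(zf,0)=(f,0)$ for polynomials $f$. The form in question is thus $\langle(I-UU^*)(zf,0),(zg,0)\rangle$, and $I-UU^*$ is the projection onto $\ker U^*$.
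\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Dirichlet}]
As in \cite{MR21}, extend $\omega$ by zero and consider the compactly supported distribution $u:=\pi^{-1}(|z|^2-1)\partial\dbar\omega$. For polynomials $f,g$,
\[
\langle u,f\overline g\rangle=\int_\DD\bigl((zf)'\overline{(zg)'}-f'\overline{g'}\bigr)\omega\,dA
=\langle zf,zg\rangle_{\cD_\omega}-\langle f,g\rangle_{\cD_\omega}.
\]
By Lemma~\ref{L:defect} and Theorem~\ref{T:rank}, $\supp u$ has at most $r$ points. By Weyl's lemma, $\omega$ agrees almost everywhere with a non-negative function harmonic on $\DD\setminus\supp u$. This function extends superharmonically to $\DD$ \cite[Theorem~3.6.1]{Ra95}. Its Riesz representation has the form
\[
\omega=\int_\DD\frac{2\omega_\zeta}{1-|\zeta|^2}\,d\mu(\zeta)+\int_{\partial\DD}\omega_\zeta\,d\mu(\zeta),
\]
with $\mu$ a finite positive measure on $\overline\DD$, and then $u=\mu$ (see the closing remarks of \cite{MR21}). Hence $\mu$ is a sum of at most $r$ point masses, as required.
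\end{proof}

\end{document}
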